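\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf Extinction for a singular diffusion equation with strong gradient absorption: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $2N/(N+1)<p<2$ and $0<q<p/2$, Iagar and Lauren\c{c}ot found the optimal decay of the initial condition under which non-negative solutions to
$$
\partial_tu-\Delta_pu+|\nabla u|^q=0 \ \text{ in }\ (0,\infty)\times\real^N
$$
vanish in finite time. For $q>p-1$ they also found the optimal extinction rates in $L^1$ and $L^\infty$. We give short proofs of both theorems. The first follows from two explicit barriers. The second follows from scaling and two energy inequalities, with no Bernstein-type gradient estimate and no iteration.
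\end{abstract}

\section{Introduction}

This note is concerned with the finite time extinction of non-negative solutions to the Cauchy problem
\begin{align}
\mathcal{L}u:=\partial_tu-\Delta_pu+|\nabla u|^q&=0, && (t,x)\in(0,\infty)\times\real^N,\label{eq1}\\
u(0)&=u_0, && x\in\real^N,\label{IC}
\end{align}
where $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$,
\begin{equation}\label{exp}
p_c:=\frac{2N}{N+1}<p<2,\qquad 0<q<\frac p2,
\end{equation}
and
\begin{equation}\label{regIC}
u_0\in L^1(\real^N)\cap W^{1,\infty}(\real^N),\qquad u_0\ge0,\qquad u_0\not\equiv0.
\end{equation}
The problem has a unique non-negative viscosity solution $u$. It is bounded and continuous on $[0,\infty)\times\real^N$, has a bounded spatial gradient, and is also a weak solution; see \cite[Theorem~6.2]{IL12} and \cite[Proposition~2.1]{ILS17}. Its extinction time
$$
T_e:=\sup\{t\ge0\ :\ u(t)\not\equiv0\}
$$
is positive by continuity, and uniqueness gives $u(t)\not\equiv0$ for $t<T_e$.

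Extinction for rapidly decaying data was established in \cite{IL12}. The threshold decay was identified in \cite{BLSS02} for $p=2$, in \cite{ILS17} for $q<p-1$, and by Iagar and Lauren\c{c}ot \cite{IL18} in the whole range \eqref{exp}. Their result is the first of the two that we prove again.

\begin{theorem}[Optimal tail for extinction]\label{th.tail}
Assume \eqref{exp} and \eqref{regIC}, and let $u$ solve \eqref{eq1}-\eqref{IC}.
\begin{itemize}
\item[(a)] If $u_0(x)\le C_0(1+|x|)^{-q/(1-q)}$ in $\real^N$ for some $C_0>0$, then $0<T_e<\infty$.
\item[(b)] If $u_0>0$ in $\real^N$ and $|x|^{q/(1-q)}u_0(x)\to\infty$ as $|x|\to\infty$, then $u>0$ in $(0,\infty)\times\real^N$. In particular $T_e=\infty$.
\end{itemize}
\end{theorem}

As in \cite{BLSS02,IL18,ILS17}, we obtain (a) from a self-similar supersolution. The profile used in \cite{IL18} has a critical point at the origin. This leads to a two-region computation and to a separate study of the test functions admissible at that point. Our profile has a corner instead. No test function touches a corner from below, and one inequality covers all other points. For (b) we use a cap which sinks at constant speed.

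The second theorem, also from \cite{IL18}, involves the exponents
$$
\alpha:=\frac{p-q}{p-2q},\qquad \beta:=\frac{q-p+1}{p-2q}.
$$

\begin{theorem}[Optimal extinction rate]\label{th.rate}
Assume \eqref{exp}, \eqref{regIC}, $q>p-1$, and
\begin{equation}\label{tail.fast}
u_0(x)\le K_0|x|^{-(p-q)/(q-p+1)},\qquad x\in\real^N,
\end{equation}
for some $K_0>0$. Then $T_e<\infty$, and there are $c,C>0$ depending only on $N$, $p$, $q$, and $K_0$ such that, for $t\in(T_e/2,T_e)$,
\begin{gather*}
c(T_e-t)^{\alpha}\le\|u(t)\|_\infty\le C(T_e-t)^{\alpha},\\
c(T_e-t)^{\alpha-N\beta}\le\|u(t)\|_1\le C(T_e-t)^{\alpha-N\beta}.
\end{gather*}
\end{theorem}

The proof in \cite{IL18} rests on two gradient estimates, obtained in \cite{IL12} by the Bernstein method, and on an iteration lemma. We use none of them. After rescaling, the extinction time equals $1$. The supremum of the initial condition cannot then be small, by the barrier of Theorem~\ref{th.tail}. Its mass cannot be large, by Lemma~\ref{lem.mass} below. The $L^1$-$L^\infty$ smoothing effect converts these two bounds into the other two. Apart from the well-posedness recalled above, we import only the comparison principle and the Gagliardo-Nirenberg inequality.

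Lemma~\ref{lem.mass} is modelled on the integral Harnack inequalities of Herrero and Pierre \cite{HP85} and DiBenedetto and Herrero \cite{DBH90}, and its test function is of the type used by Boccardo and Gallou\"et \cite{BG89}. Combining such an inequality with a smoothing effect is a known way to bound extinction rates when there is no absorption; see \cite{DK92} and, for fractional diffusion, \cite{CCI26}. Our observation is that the same test function also controls the gradient absorption when $q<p/2$. The smoothing effect is classical \cite{HV81,Ve79}. We include a brief proof, which combines Nash's argument \cite{Na58} with the energy method for extinction \cite{ADS02}.

\section{Optimal tail for extinction}\label{sec.tail}

Throughout the paper we set $k:=q/(1-q)$. We shall use the relations
\begin{equation}\label{k}
q(k+1)=k,\qquad k+1+k\beta=\alpha,\qquad k<\frac{p}{2-p},
\end{equation}
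the last of which is equivalent to $q<p/2$.

\subsection{Notions of subsolution and supersolution}

We use viscosity solutions in the sense of \cite{OS}; see also \cite[Definition~6.1]{IL12}. The test functions form a subclass of $C^2$ which is invariant under translations and dilations. Its precise description is not needed here. A continuous function $z$ is a \emph{subsolution} if, for every test function $\psi$ and at every local maximum of $z-\psi$,
$$
\mathcal{L}\psi\le0\ \text{ if }\ \nabla\psi\ne0,\qquad \partial_t\psi\le0\ \text{ if }\ \nabla\psi=0.
$$
\emph{Supersolutions} are defined with local minima and the opposite inequalities. Where $z$ is $C^2$ and $\nabla z\ne0$, these conditions follow from the classical inequalities $\mathcal Lz\le0$ and $\mathcal Lz\ge0$, respectively.

We need the following case of the comparison principle \cite[Theorem~3.9]{OS}. Let $z_1$ be a subsolution and $z_2$ a supersolution in $(0,T)\times\real^N$. Suppose that both are bounded and continuous on $[0,T]\times\real^N$, and Lipschitz continuous in $x$ uniformly in $t$. If $z_1(0)\le z_2(0)$, then $z_1\le z_2$.

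\subsection{Construction of the barriers}

\begin{lemma}\label{lem.corner}
Let $j>0$, let $b$ and $\rho$ be smooth positive functions of $t$, and set
$$
r:=\rho(t)+|x|,\qquad z:=b(t)r^{-j},\qquad g:=jb(t)r^{-j-1}.
$$
Then $z$ is a supersolution provided that
\begin{equation}\label{crit}
\partial_tz+g^q-(p-1)(j+1)\frac{g^{p-1}}{r}\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
For $x\ne0$ we have $|\nabla z|=g>0$ and
$$
\Delta_pz=(p-1)(j+1)\frac{g^{p-1}}r-(N-1)\frac{g^{p-1}}{|x|},
$$
so \eqref{crit} gives $\mathcal Lz\ge0$. If $z-\psi$ had a local minimum at $(t,0)$, then $\nabla\psi(t,0)\cdot e\le-g(t,0)<0$ for every unit vector $e$. This is impossible, so there is nothing to check at $x=0$.
\end{proof}

\begin{lemma}\label{lem.super}
There are $A,L>0$, depending only on $p$ and $q$, with the following property. If $T>0$ and
$$
u_0(x)\le\Gamma(T)(1+|x|)^{-k}\ \text{ in }\ \real^N,\qquad\text{where }\ \Gamma(T):=A\min\{T^{k+1},L^{-k}T^\alpha\},
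$$
then $T_e\le T$.
\end{lemma}

\begin{proof}
For $t\in[0,T)$ let
$$
\tau:=T-t,\qquad r:=L\tau^{-\beta}+|x|,\qquad W:=A\tau^{k+1}r^{-k}.
$$
We apply Lemma~\ref{lem.corner} with $j=k$, so that $g=kA(\tau/r)^{k+1}$. With $\nu:=(p-2q)/(1-q)>0$, the three terms in \eqref{crit} are given by
\begin{gather*}
\partial_tW=-A\Big(k+1+\frac{k\beta L}{r\tau^{\beta}}\Big)\Big(\frac\tau r\Big)^k,\qquad g^q=(kA)^q\Big(\frac\tau r\Big)^k,\\
\frac{g^{p-1}}r=(kA)^{p-1}(r\tau^\beta)^{-\nu}\Big(\frac\tau r\Big)^k .
\end{gather*}
Since $r\tau^\beta\ge L$, the function $W$ is a supersolution as soon as
$$
(kA)^q\ge(k+1+k|\beta|)A+(p-1)(k+1)(kA)^{p-1}L^{-\nu}.
$$
As $q<1$, this holds if we first take $A$ small and then $L$ large.

Next, $LT^{-\beta}+|x|\le\max\{1,LT^{-\beta}\}(1+|x|)$ and \eqref{k} give
$$
W(0,x)\ge\Gamma(T)(1+|x|)^{-k}\ge u_0(x).
$$
By comparison on $[0,T']$ for every $T'<T$, we get $u\le W\le AL^{-k}(T-t)^\alpha$ for $t<T$. Hence $u(T)\equiv0$.
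\end{proof}

\begin{lemma}\label{lem.sub}
Let $\theta:=p/(p-1)$ and $h,R>0$. If $u_0\ge h$ in $B_R(x_0)$, then
$$
u(t,x_0)\ge h-\Lambda t\ \text{ for }\ t\ge0,\qquad\text{where }\ \Lambda:=N(\theta h)^{p-1}R^{-p}+(\theta h/R)^q.
$$
\end{lemma}

\begin{proof}
Let $w:=\big(h-h(|x-x_0|/R)^\theta-\Lambda t\big)_+$, so that $w(0)\le u_0$. By comparison, it suffices to show that $w$ is a subsolution. Where $w>0$ and $x\ne x_0$,
$$
\partial_tw=-\Lambda,\qquad-\Delta_pw=N(\theta h)^{p-1}R^{-p},\qquad 0<|\nabla w|\le\theta h/R,
$$
and thus $\mathcal Lw\le0$. Let now $w-\psi$ have a local maximum at one of the remaining points. If $w>0$ and $x=x_0$ there, then $\nabla\psi=0$ and $\partial_t\psi=-\Lambda<0$. If $w=0$ there, then $\psi$ has a local minimum, so $\nabla\psi=0$ and $\partial_t\psi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.tail}}

\begin{proof}
\textbf{Extinction with optimal tail.} Since $\Gamma(T)\to\infty$ as $T\to\infty$, Lemma~\ref{lem.super} applies for $T$ large.

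\medskip

\noindent\textbf{Non-extinction with slower tail.} Fix $(t,x_0)$ and let $h=h(R)>0$ be the minimum of $u_0$ on $\overline{B_R(x_0)}$. Given $M>0$, choose $R_M$ such that $u_0(x)\ge M|x|^{-k}$ for $|x|\ge R_M$. Then
$$
h(R)\ge\min\Big\{\min_{|x|\le R_M}u_0(x),\ M(R+|x_0|)^{-k}\Big\}.
$$
As $M$ is arbitrary, $hR^k\to\infty$ when $R\to\infty$. By \eqref{k}, also $hR^{p/(2-p)}\to\infty$. Therefore
$$
\frac\Lambda h=N\theta^{p-1}\big(hR^{p/(2-p)}\big)^{p-2}+\theta^q\big(hR^k\big)^{q-1}\longrightarrow0,
$$
and Lemma~\ref{lem.sub} with $R$ large gives $u(t,x_0)>0$.
\end{proof}

\section{Optimal extinction rates}\label{sec.rate}

We now work under the assumptions of Theorem~\ref{th.rate}. The letters $c$ and $C$ stand for positive constants depending only on $N$, $p$, $q$, and $K_0$. From $p-1<q<p/2$ and $p>p_c$ we get
\begin{equation}\label{sigma}
\sigma:=\frac\alpha\beta=\frac{p-q}{q-p+1}>\frac p{2-p}>\max\{N,k\}.
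\end{equation}
In particular $T_e<\infty$ by Theorem~\ref{th.tail}(a).

As noticed in \cite{IL12}, the bound \eqref{tail.fast} persists in time. To see this, fix $K\ge2^\sigma K_0$ with $(\sigma K)^{q-p+1}\ge(p-1)(\sigma+1)$. For $z=K(\varepsilon+|x|)^{-\sigma}$ we have $g^{q-p+1}=(\sigma K)^{q-p+1}/r$ in Lemma~\ref{lem.corner}, so $z$ is a supersolution. For small $\varepsilon>0$ we also have $u_0\le K_0\max\{\varepsilon,|x|\}^{-\sigma}\le z$. Hence $u(t,x)\le K|x|^{-\sigma}$ for all $t\ge0$.

Fix $t\in[0,T_e)$ and define
\begin{equation}\label{scale}
v(s,y):=\tau^{-\alpha}u(t+\tau s,\tau^{-\beta}y),\qquad\tau:=T_e-t.
\end{equation}
Since $\alpha-1=q(\alpha+\beta)=(p-1)(\alpha+\beta)+\beta$, the function $v$ solves \eqref{eq1}. Its extinction time is $1$, and $\alpha=\sigma\beta$ gives
\begin{equation}\label{tail.v}
v(s,y)\le K|y|^{-\sigma},\qquad (s,y)\in[0,\infty)\times\real^N.
\end{equation}

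We shall use the usual chain rule for weak solutions. Let $\kappa\ge0$, $z:=v-\kappa s$, and $\zeta\in W^{1,1}(\real^N)$. Let $\phi$ be Lipschitz continuous and $\Phi(\xi):=\int_0^\xi\phi$. Then $s\mapsto\int\Phi(z)\zeta\,dy$ is locally Lipschitz continuous and, for a.e.\ $s$,
\begin{equation}\label{chain}
\begin{split}
\frac d{ds}\int\Phi(z)\zeta\,dy={}&-\int\phi'(z)|\nabla v|^p\zeta\,dy\\
&-\int\phi(z)\Big[|\nabla v|^{p-2}\nabla v\cdot\nabla\zeta+(|\nabla v|^q+\kappa)\zeta\Big]dy.
\end{split}
\end{equation}
As $v$ and $\nabla v$ are bounded, this follows by mollifying the equation in $y$. The choice $\zeta\equiv1$ is allowed on any time interval on which $\phi(z)$ and $\Phi(z)$ vanish outside a fixed ball.

The first lemma says that a solution which vanishes at time $1$ cannot start with a large local mass. It uses only \eqref{exp} and $v(1)\equiv0$.

\begin{lemma}\label{lem.mass}
There is $C_1$, depending only on $N$, $p$, and $q$, such that
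$$
\int_{\real^N}v(0,y)e^{-|y|}\,dy\le C_1.
$$
\end{lemma}

\begin{proof}
Let $\gamma:=\max\{q,p-1\}$. Then $\gamma<p/2$, so $a:=(p-2\gamma)/\gamma>0$. In \eqref{chain} take
$$
\kappa=0,\qquad\zeta(y)=e^{-|y|},\qquad\phi(\xi)=1+(1+\xi)^{-a}\ \text{ for }\ \xi\ge0,
$$
and set $Y(s):=\int\Phi(v)\zeta\,dy$ and $G:=|\nabla v|$. Since $1\le\phi\le2$ and $|\nabla\zeta|=\zeta$, we have $Y\ge\int v\zeta\,dy$ and
$$
Y'\ge\int\Big[a(1+v)^{-1-a}G^p-2G^{p-1}-2G^q\Big]\zeta\,dy.
$$
Now $2G^{p-1}+2G^q\le4+4G^\gamma$. Since $(1+a)\gamma=p-\gamma$, Young's inequality gives
$$
4G^\gamma=4\big[(1+v)^{-1-a}G^p\big]^{\gamma/p}(1+v)^{1-\gamma/p}\le a(1+v)^{-1-a}G^p+C(1+v).
$$
Thus $Y'\ge-C(1+Y)$ with $C=C(N,p,q)$. As $Y(1)=0$, we conclude that $1+Y(0)\le e^C$.
\end{proof}

The second lemma is the smoothing effect. Note that $\mu:=p+p/N-2$ is positive because $p>p_c$.

\begin{lemma}\label{lem.smooth}
We have $\|v(1/2)\|_\infty\le C\|v(0)\|_1^{p/(N\mu)}$.
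\end{lemma}

\begin{proof}
Let $m:=\|v(0)\|_1$. By \eqref{tail.v}, we may use \eqref{chain} with $\kappa=0$, $\zeta\equiv1$, and $\phi(\xi)=\min\{1,(\xi/\varepsilon-1)_+\}$. The right-hand side is then non-positive, and letting $\varepsilon\to0$ gives $\|v(s)\|_1\le m$.

For $\kappa>0$ and $s>0$ set
$$
f:=(v-\kappa s)_+,\qquad E(s):=\|f(s)\|_2^2,\qquad D(s):=\|\nabla f(s)\|_p^p+\kappa\|f(s)\|_1.
$$
By \eqref{tail.v} again, \eqref{chain} applies with $\zeta\equiv1$ and $\phi(\xi)=\xi_+$, and it gives $E'\le-2D$. With $\ell:=\mu+p/N$, the Gagliardo-Nirenberg inequality reads
$$
\|f\|_2^{2(1+\mu)}\le C\|\nabla f\|_p^p\,\|f\|_1^\ell .
$$
Hence $E^{1+\mu}\le CD\min\{m,D/\kappa\}^\ell$, and so
$$
E'\le-c\,m^{-\ell}E^{1+\mu}\qquad\text{and}\qquad E'\le-c\,\kappa^{\ell/(1+\ell)}E^{(1+\mu)/(1+\ell)},
$$
with $c$ independent of $\kappa$. Suppose that $E(1/2)>0$, so that $E>0$ on $(0,1/2]$. We integrate the first inequality over $(0,1/4)$ and the second over $(1/4,1/2)$. Since $0<\mu<\ell$, we obtain
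$$
E(1/4)^\mu\le Cm^\ell\qquad\text{and}\qquad\kappa^\ell\le CE(1/4)^{\ell-\mu}.
$$
Therefore $\kappa\le C_2m^{p/(N\mu)}$ for some $C_2=C_2(N,p)$. The choice $\kappa=2C_2m^{p/(N\mu)}$ thus forces $E(1/2)=0$, that is, $v(1/2)\le\kappa/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.rate}]
For $t\in[0,T_e)$ and $v$ as in \eqref{scale}, let
\begin{align*}
M(t)&:=(T_e-t)^{-\alpha}\|u(t)\|_\infty=\|v(0)\|_\infty,\\
m(t)&:=(T_e-t)^{N\beta-\alpha}\|u(t)\|_1=\|v(0)\|_1.
\end{align*}
We must bound these two quantities from above and from below.

\medskip

\noindent\textbf{$L^\infty$-lower bound.} By \eqref{sigma} and \eqref{tail.v}, $|y|^kv(0,y)\le K^{k/\sigma}M(t)^{1-k/\sigma}$. Hence
$$
(1+|y|)^kv(0,y)\le2^k\max\big\{M(t),\,K^{k/\sigma}M(t)^{1-k/\sigma}\big\},\qquad y\in\real^N.
$$
The right-hand side exceeds $\Gamma(1/2)$, for otherwise $v$ would vanish at time $1/2$ by Lemma~\ref{lem.super}. As $k<\sigma$, it follows that $M(t)\ge c$ on $[0,T_e)$.

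\medskip

\noindent\textbf{$L^1$-upper bound.} We use Lemma~\ref{lem.mass} inside the unit ball and \eqref{tail.v} outside it. As $\sigma>N$,
$$
m(t)\le eC_1+K\int_{|y|>1}|y|^{-\sigma}\,dy\le C,\qquad t\in[0,T_e).
$$

\noindent\textbf{The two remaining bounds.} Since $M((t+T_e)/2)=2^\alpha\|v(1/2)\|_\infty$, Lemma~\ref{lem.smooth} and the two previous steps give
$$
c\le M\Big(\frac{t+T_e}2\Big)\le C\,m(t)^{p/(N\mu)}\le C,\qquad t\in[0,T_e).
$$
Thus $M\le C$ on $[T_e/2,T_e)$ and $m\ge c$ on $[0,T_e)$, which completes the proof.
\end{proof}

\begin{remark}
Whether the rates persist for slower tails or for $q<p-1$ was left open in \cite{IL18}. For the $L^\infty$-upper bound, Lemma~\ref{lem.mass} and one further known estimate settle both questions. Assume only \eqref{exp}, \eqref{regIC}, and $T_e<\infty$, and define $v$ by \eqref{scale}. Lemma~\ref{lem.mass}, applied to the translates of $v$, bounds $\int_{B_1(y_0)}v(0,y)\,dy$ uniformly in $y_0$. By comparison, $v\le\Psi$, where $\partial_s\Psi=\Delta_p\Psi$ and $\Psi(0)=v(0)$. For $p_c<p<2$, the local smoothing effect \cite[Theorem~2.1]{BIV} states that
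$$
\Psi(1/2,y_0)\le C(N,p)\Big[1+\Big(\int_{B_1(y_0)}\Psi(0,y)\,dy\Big)^{p/(N\mu)}\Big].
$$
Consequently, $\|u(t)\|_\infty\le C(N,p,q)(T_e-t)^\alpha$ for $t\in[T_e/2,T_e)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADS02} S.~N.~Antontsev, J.~I.~D\'iaz, and S.~Shmarev, \emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, Boston, 2002.

\bibitem{BLSS02} S.~Benachour, Ph.~Lauren\c{c}ot, D.~Schmitt, and Ph.~Souplet, \emph{Extinction and non-extinction for viscous Hamilton-Jacobi equations in $\real^N$}, Asymptot. Anal., 31 (2002), pp.~229--246.

\bibitem{BG89} L.~Boccardo and T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal., 87 (1989), pp.~149--169.

\bibitem{BIV} M.~Bonforte, R.~G.~Iagar, and J.~L.~V\'azquez, \emph{Local smoothing effects, positivity, and Harnack inequalities for the fast $p$-Laplacian equation}, Adv. Math., 224 (2010), pp.~2151--2215.

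\bibitem{CCI26} F.~M.~Cassanello, S.~Ciani, and A.~Iannizzotto, \emph{Integral Harnack estimates and the rate of extinction of singular fractional diffusion}, arXiv:2602.07647, 2026.

\bibitem{DBH90} E.~DiBenedetto and M.~A.~Herrero, \emph{Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$}, Arch. Rational Mech. Anal., 111 (1990), pp.~225--290.

\bibitem{DK92} E.~DiBenedetto and Y.~C.~Kwong, \emph{Harnack estimates and extinction profile for weak solutions of certain singular parabolic equations}, Trans. Amer. Math. Soc., 330 (1992), pp.~783--811.

\bibitem{HP85} M.~A.~Herrero and M.~Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc., 291 (1985), pp.~145--158.

\bibitem{HV81} M.~A.~Herrero and J.~L.~V\'azquez, \emph{Asymptotic behaviour of the solutions of a strongly nonlinear parabolic problem}, Ann. Fac. Sci. Toulouse Math. (5), 3 (1981), pp.~113--127.

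\bibitem{IL12} R.~G.~Iagar and Ph.~Lauren\c{c}ot, \emph{Positivity, decay, and extinction for a singular diffusion equation with gradient absorption}, J. Funct. Anal., 262 (2012), pp.~3186--3239.

\bibitem{IL18} R.~G.~Iagar and Ph.~Lauren\c{c}ot, \emph{Extinction for a singular diffusion equation with strong gradient absorption revisited}, Adv. Nonlinear Stud., 18 (2018), pp.~785--797; arXiv:1711.09719.

\bibitem{ILS17} R.~G.~Iagar, Ph.~Lauren\c{c}ot, and C.~Stinner, \emph{Instantaneous shrinking and single point extinction for viscous Hamilton-Jacobi equations with fast diffusion}, Math. Ann., 368 (2017), pp.~65--109.

\bibitem{Na58} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math., 80 (1958), pp.~931--954.

\bibitem{OS} M.~Ohnuma and K.~Sato, \emph{Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation}, Comm. Partial Differential Equations, 22 (1997), pp.~381--411.

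\bibitem{Ve79} L.~V\'eron, \emph{Effets r\'egularisants de semi-groupes non lin\'eaires dans des espaces de Banach}, Ann. Fac. Sci. Toulouse Math. (5), 1 (1979), pp.~171--200.

\end{thebibliography}

\end{document}
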